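\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{properties}[thm]{Properties}
\newtheorem{construction}[thm]{Construction}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\LD}{\textup{\textsc{LogDet}}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\lab}{\mathrm{lab}}

\title{The Big-O Problem Beyond Finite Ambiguity}
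\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted automaton $\A$ is big-O of a weighted automaton $\B$ if $f_\A\le C f_\B$ for some constant $C$. Chistikov, Kiefer, Murawski and Purser proved that this relation is undecidable in general and, subject to Schanuel's conjecture, decidable for finitely ambiguous automata. They left the polynomially ambiguous case open.

We prove that the problem is undecidable, indeed $\Sigma^0_2$-complete, when $\A$ is a deterministic labelled Markov chain and $\B$ is one fixed linearly ambiguous labelled Markov chain. For linearly ambiguous chains the optimal constant cannot be approximated, even when it is known to be finite.

On the positive side, let $\A$ be polynomially ambiguous. If $\B$ is unambiguous, the problem is solvable in polynomial time. If $\B$ is $k$-ambiguous, it is Turing-equivalent to testing whether a $k\times k$ matrix of logarithms of rationals is singular, and is therefore decidable subject to Schanuel's conjecture.

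As consequences, for polynomially ambiguous automata over the non-negative rationals, zero isolation is undecidable and boundedness is decidable in polynomial time. Both questions were left open by Czerwi\'nski, Lefaucheux, Mazowiecki, Purser and Whiteland.
\end{abstract}

\section{Introduction}\label{sec:intro}

A weighted automaton over the non-negative rationals maps each finite word to the total weight of its accepting runs. Probabilistic automata and labelled Markov chains (LMCs) are special cases. Whether one such function lies below another is undecidable, already for linearly ambiguous automata~\cite{DJLMPW21}. Chistikov, Kiefer, Murawski and Purser~\cite{CKMP22} introduced a coarser comparison, the \emph{big-O problem}: given $\A$ and $\B$, decide whether some $C>0$ satisfies
\[
f_\A(w)\le C\cdot f_\B(w)\qquad\text{for every word }w.
\]
For LMCs, the existence of such constants in both directions expresses differential privacy, and the best constants measure its level.

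The big-O problem is undecidable too~\cite[Section~4]{CKMP22}, but the known reduction produces an automaton $\A$ with exponentially many runs on a word. At the other end, the problem is solvable in polynomial time if both automata are unambiguous, and is decidable subject to Schanuel's conjecture if both are finitely ambiguous~\cite[Section~9]{CKMP22}. The polynomially ambiguous automata lie in between, and their status is posed there as an open problem.

In this paper we resolve that problem. The answer depends on which side of the comparison carries the ambiguity.
\begin{itemize}
\item If \textbf{$\B$ is linearly ambiguous}, the problem is \textbf{undecidable}, and complete for the level $\Sigma^0_2$ of the arithmetical hierarchy. This holds for LMCs over two letters, with $\A$ deterministic and $\B$ fixed. The threshold and approximation problems of~\cite{CKMP22} are also unsolvable for linearly ambiguous LMCs (Theorem~\ref{thm:undec}).
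\item If \textbf{$\B$ is unambiguous} and $\A$ is polynomially ambiguous, the problem is solvable in \textbf{polynomial time} (Theorem~\ref{thm:ptime}).
\item If \textbf{$\B$ is $k$-ambiguous} and $\A$ is polynomially ambiguous, the problem is \textbf{Turing-equivalent} to the problem $\LD_k$ of deciding whether a $k\times k$ matrix of logarithms of positive rationals is singular (Theorem~\ref{thm:finite}). Hence it is decidable if the logarithms of the primes are algebraically independent, as Schanuel's conjecture predicts. For $k=2$ the four exponentials conjecture suffices.
\end{itemize}
The ambiguity of an automaton is either bounded or at least linear, and either polynomial or exponential~\cite{WS91}. So the following table covers all cases. Its first row stays the same if $\A$ is required to be deterministic.
\begin{center}
\small
\begin{tabular}{l|ccc}
 & $\B$ unambiguous & $\B$ $k$-ambiguous & $\B$ linearly ambiguous or more\\\hline
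$\A$ polynomially ambiguous & in $\mathsf P$ & equivalent to $\LD_k$ & $\Sigma^0_2$-complete\\
$\A$ arbitrary~\cite{CKMP22} & undecidable & undecidable & undecidable
\end{tabular}
\end{center}
We know of no unconditional algorithm for $\LD_k$ when $k\ge2$, so decidability in the middle column remains conditional. The equivalence identifies exactly what is needed to remove the condition, both here and in the finitely ambiguous case of~\cite{CKMP22}.

\paragraph*{Further motivation and related work}
The closest work after~\cite{CKMP22} is by Czerwi\'nski, Lefaucheux, Mazowiecki, Purser and Whiteland~\cite{CLMPW22}. They study the two cases of the big-O problem in which one function is constant: \emph{boundedness} ($\sup f<\infty$) and \emph{zero isolation} ($\inf f>0$). They decide boundedness for copyless linear cost register automata, a subclass of the linearly ambiguous automata, and conjecture that their characterisation by patterns extends to polynomial ambiguity. Corollary~\ref{cor:bounded} provides this extension. They leave zero isolation open for polynomial ambiguity, and relate it to boundedness over the semiring $(\mathbb Z,\min,+)$. The latter problem is undecidable for general automata~\cite{ACMP20}. It was left open for polynomially ambiguous and for copyless linear ones (see~\cite{CLMPW22}), and Draghici, Pi\'orkowski and Ryzhikov~\cite{DPR25} decide several special cases, including two registers. Corollary~\ref{cor:zero} shows that these open problems are undecidable. Daviaud, Purser and Tcheng~\cite{DPT} solve a problem of the same name for max-plus automata, which is a different question from ours.

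Several of our tools come from earlier work. Encoding a counter machine so that each run checks one constraint is the method of~\cite{ABK22,ACMP20,DJLMPW21}. Those encodings check exact equalities, whereas we need constraints that can all hold with a large margin. A concern of the same kind appears in the robust undecidability results of Henzinger and Raskin~\cite{HR00}. The passage to threshold and approximation problems through mixtures of chains is taken from~\cite{CKMP22}. For the positive results, we follow~\cite{CLMPW22} in combining patterns in the style of Weber and Seidl~\cite{WS91} with Simon's factorisation trees~\cite{Sim90}. The new ingredient is a notion of neutral transition, defined by linear programming, together with Lemma~\ref{lem:stay}. Linear inequalities with logarithmic coefficients have been solved under Schanuel's conjecture before~\cite{DJLMPW21,CKMP22,DOW23}.

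\section{Preliminaries}\label{sec:prelims}

We write $\log$ for the logarithm to base $2$. Vectors are compared coordinatewise, $\one$ is the all-ones vector, and $\min x$ is the least coordinate of $x$.

\begin{defi}
A \emph{weighted automaton} is a tuple $\A=\langle Q,\Sigma,M,I,F\rangle$, where $Q$ is a finite set of states, $\Sigma$ is a finite alphabet, $M\colon\Sigma\to\mathbb Q_{\ge0}^{Q\times Q}$, and $I,F\subseteq Q$ are the initial and final states. A \emph{transition} is a triple $(p,a,q)$ whose \emph{weight} $M(a)(p,q)$ is positive. The weight of a path is the product of the weights of its transitions. A \emph{run} is a path from $I$ to $F$. We let $f_\A(w)$ be the sum of the weights of the runs labelled $w$, and put $\mathcal L(\A)=\{w: f_\A(w)>0\}$.

An \emph{LMC} is a weighted automaton with one initial state, in which no transition leaves a final state and the transitions leaving any other state have total weight $1$.
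\end{defi}

An automaton is \emph{$k$-ambiguous} if each word has at most $k$ runs. It is \emph{unambiguous} if $k=1$ will do, and \emph{finitely ambiguous} if some $k$ will do. It is \emph{linearly} or \emph{polynomially ambiguous} if the number of runs on $w$ is bounded by a linear function or a polynomial of $|w|$. It is \emph{deterministic} if it has one initial state and at most one transition for each source state and letter. It is \emph{trim} if every state lies on a run.

\begin{obs}\label{obs:unique}
In a trim polynomially ambiguous automaton, for each state $p$ and word $u$ there is at most one closed path at $p$ labelled $u$.
\end{obs}
Indeed, two such paths would give at least $2^n$ runs on $vu^nv'$, for suitable fixed words $v,v'$.

\begin{defi}[\textsc{Big-O Problem}]\mbox{}\\
\begin{tabular}{ll}
\textsc{input} & Weighted automata $\A,\B$ over the same alphabet\\
\textsc{output} & Is $\A$ \emph{big-O} of $\B$, that is, is $f_\A\le Cf_\B$ for some $C>0$?
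\end{tabular}
\end{defi}

The best constant is $r(\A,\B)=\sup_w f_\A(w)/f_\B(w)$, with $0/0=0$ and $y/0=\infty$ for $y>0$. Its symmetric version is $\mathit{rd}(\A,\B)=\max\{r(\A,\B),r(\B,\A)\}$. A necessary condition for $\A$ to be big-O of $\B$ is the \emph{language containment (LC) condition} $\mathcal L(\A)\subseteq\mathcal L(\B)$, which is decidable. This notation follows~\cite{CKMP22}.

\begin{defi}[$\LD_k$]\mbox{}\\
\begin{tabular}{ll}
\textsc{input} & A $k\times k$ matrix $(c_{ij})$ of positive rationals\\
\textsc{output} & Is $\det(\log c_{ij})=0$?
\end{tabular}\\
We write $\LD$ for the version in which $k$ is part of the input.
\end{defi}

Schanuel's conjecture implies that the natural logarithms of the primes are algebraically independent over $\mathbb Q$. The four exponentials conjecture says that a singular $2\times2$ matrix of logarithms of algebraic numbers has rows or columns that are linearly dependent over $\mathbb Q$. See~\cite[Chapter~1]{Wal00} for both.

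\begin{lem}\label{lem:logdet}
$\LD$ is decidable if the natural logarithms of the primes are algebraically independent. $\LD_2$ is decidable if the four exponentials conjecture holds.
\end{lem}
\begin{proof}
The base of the logarithm does not affect singularity. Factorise the $c_{ij}$ to write each $\ln c_{ij}$ as an integer linear form in $\ln p_1,\dots,\ln p_n$, for distinct primes $p_1,\dots,p_n$. The determinant of these forms is a computable polynomial $P$, and we answer yes exactly when $P$ is the zero polynomial. Under the first hypothesis this is correct. Under the second, a singular $2\times2$ instance has a rational dependence between its rows or its columns. By unique factorisation the same dependence holds between the linear forms, so $P=0$.
\end{proof}

Our lower bounds are transferred to LMCs by the following encoding.

\begin{lem}\label{lem:lmc}
Given a weighted automaton $\B$ over $\Sigma$, one can compute an injective map $\enc\colon\Sigma^*\to\{0,1\}^+$ and an LMC $\B'$ such that:
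\begin{enumerate}
\item $f_{\B'}(\enc(w))=2^{-|\enc(w)|}f_\B(w)$, the runs of $\B'$ on $\enc(w)$ are in bijection with those of $\B$ on $w$, and $\B'$ has no other runs;
\item from a finite automaton for $L\subseteq\Sigma^*$ one can compute a deterministic LMC $\A_L$ that gives weight $2^{-|v|}$ to each $v\in\enc(L)$ and weight $0$ to all other words.
\end{enumerate}
In particular, $\A_L$ is big-O of $\B'$ if and only if $\inf_{w\in L}f_\B(w)>0$.
\end{lem}
\begin{proof}
Give $\B$ a new sole initial state, with weight-$1$ transitions on a fresh letter $\vdash$ to the old initial states. Give it a new sole final state, reached from the old final states by weight-$1$ transitions on a fresh letter $\dashv$. Choose $n\ge2$ so that $2^n$ exceeds both the number of letters and the total weight of all transitions. Assign distinct codewords in $\{0,1\}^n$ to the letters, and let $\enc(w)$ be the code of ${\vdash}w{\dashv}$.

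Replace each transition, of weight $y$ say, by a chain through fresh states that spells its codeword. The first step of the chain has weight $y2^{-n}$ and the others have weight $1$. At every non-final state, send the missing probability to a non-final sink that loops with probability $1$. The result is $\B'$.

The language $\enc(L)$ is regular and prefix-free. Take a complete DFA for it, delete the transitions leaving final states, and give every remaining transition weight $\frac12$. The result is $\A_L$.
\end{proof}

\section{Linear ambiguity suffices for undecidability}\label{sec:undec}

Besides the big-O problem we treat the quantitative problems of~\cite{CKMP22}. The \emph{threshold problems} ask whether $r\le\theta$, or whether $r<\theta$, for a given rational $\theta$. The \emph{approximation tasks} ask for the value of $r$ up to a given additive or multiplicative error. The \emph{symmetric} variants use $\mathit{rd}$ in place of $r$.

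\begin{thm}\label{thm:undec}\mbox{}
\begin{enumerate}
\item There is a fixed linearly ambiguous LMC $\B$ over $\{0,1\}$ for which it is $\Sigma^0_2$-complete to decide whether a given deterministic LMC is big-O of $\B$.
\item For linearly ambiguous LMCs over $\{0,1\}$, every variant of the threshold problem is undecidable and every variant of the approximation task is recursively unsolvable. This holds even under the promise that $\mathit{rd}\le50$.
\end{enumerate}
\end{thm}

We reduce from two-counter machines. Let $O=\{\inc_j,\dec_j,\zero_j: j=1,2\}$. For a word $o_1\cdots o_T$ over $O$, let $n_j(t)$ be the number of letters $\inc_j$ minus the number of letters $\dec_j$ in $o_1\cdots o_t$. The word is \emph{valid} if, for all $t$ and $j$, we have $n_j(t)\ge0$, and $n_j(t)=0$ whenever $o_t=\zero_j$. A \emph{machine} $\C$ is a nondeterministic finite automaton over $O$, and $V(\C)$ is the set of valid words that it accepts.

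Let $W_e$ be the $e$th recursively enumerable set. By Minsky's theorem~\cite{Min67}, one can compute from $e$ a deterministic two-counter program that halts from the counter values $(2^n,0)$ exactly when $n\in W_e$. Precede it by a routine that sets the first counter to $1$ and then doubles it any number of times. This gives a machine $\C$ with $V(\C)$ in bijection with $W_e$. We obtain two facts.
\begin{itemize}
\item Finiteness of $V(\C)$ is $\Sigma^0_2$-hard, because finiteness of $W_e$ is~\cite{Soa87}.
\item No algorithm distinguishes empty $V(\C)$ from infinite $V(\C)$. To see this, apply the construction to a program that ignores its input and simulates an instance of the halting problem.
\end{itemize}

\begin{proof}[Proof idea for Theorem~\ref{thm:undec}]
We want words of arbitrarily small weight to exist exactly when the machine has arbitrarily long computations. Checking an equality $y=y'$ by two runs of weights $2^{y-y'}$ and $2^{y'-y}$ is useless for this purpose, as one of the two weights is always at least $1$. We therefore use strict inequalities only. The word specifies a unit $N$ and, for each step, one number below $N$ and one above it. From these numbers the automaton computes an interval around $N$ times the counter value. Counter values are integers, so a narrow interval is enough to certify a zero test. Scaling up the encoding of a valid computation then makes every inequality hold with an arbitrarily large margin.
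\end{proof}

We first list what the construction has to achieve and derive the theorem from it.

\begin{properties}\label{props}
There is a fixed linearly ambiguous automaton $\B_0$, and for each machine $\C$ an effectively given regular language $L_\C$, such that:
\begin{enumerate}
\item[(a)] on every $w\in L_\C$, the automaton $\B_0$ has a run of weight at least $1$, or a run of weight $2^{-T}$ where $T$ is the length of a word in $V(\C)$;
\item[(b)] if $V(\C)$ contains a word of length $T$, then $\inf_{w\in L_\C}f_{\B_0}(w)\le2^{-T}$.
\end{enumerate}
\end{properties}

\subsection{Deriving Theorem~\ref{thm:undec} from Properties~\ref{props}}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
The big-O problem has the form $\exists C\in\mathbb N\ \forall w\colon f_\A(w)\le Cf_\B(w)$, so it lies in $\Sigma^0_2$. By Properties~\ref{props},
\begin{equation}\label{eq:fin}
\inf_{w\in L_\C}f_{\B_0}(w)>0\iff V(\C)\text{ is finite}.
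\end{equation}
Apply Lemma~\ref{lem:lmc} to $\B_0$ and $L_\C$. We obtain an LMC $\B$ that does not depend on $\C$, and a deterministic LMC $\A$ that is big-O of $\B$ exactly when $V(\C)$ is finite. This proves the first part.

For the second part, form LMCs $\Hc_1$ and $\Hc_2$ with
\[
f_{\Hc_1}=\tfrac12f_\A+\tfrac12f_\B,\qquad f_{\Hc_2}=\tfrac1{100}f_\A+\tfrac{99}{100}f_\B.
\]
Each is the disjoint union of $\A$ and $\B$ with a new initial state, which carries scaled copies of the transitions leaving the two old initial states. Both are linearly ambiguous. Comparing coefficients gives $r(\Hc_1,\Hc_2)\le50$ and $r(\Hc_2,\Hc_1)\le2$.

If $V(\C)$ is empty, then $f_\A\le f_\B$ by (a), and so $r(\Hc_1,\Hc_2)\le1$. If $V(\C)$ is infinite, then $f_\B/f_\A$ takes arbitrarily small values by (b), and so $r(\Hc_1,\Hc_2)=50$. Thus $r(\Hc_1,\Hc_2)$ and $\mathit{rd}(\Hc_1,\Hc_2)$ are both at most $2$ in the first case and both equal to $50$ in the second. The two cases would be told apart by a comparison with the threshold $10$, by an approximation with additive error $1$, or by one with relative error $\frac12$.
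\end{proof}

\subsection{The construction}

\begin{construction}\label{constr}
The alphabet is $\Gamma=O\cup\{a_o,b_o:o\in O\}\cup\{\#,\diamond\}$. The language $L_\C$ consists of the words
\begin{equation}\label{eq:word}
w=v_T\,v_{T-1}\cdots v_1\,\diamond^N,\qquad v_t=o_t\,a_{o_t}^{\alpha_t}\,b_{o_t}^{\beta_t}\,\#,
\end{equation}
where $N,\alpha_t,\beta_t\in\mathbb N$ and the finite automaton $\C$ accepts $o_1\cdots o_T$. Validity is not required, so $L_\C$ is regular. Note that the steps are written from right to left.

For $j=1,2$, define additive maps $\lo_j,\hi_j\colon\Gamma^*\to\mathbb Z$ by
\[
\lo_j(a_{\inc_j})=\hi_j(b_{\inc_j})=1,\qquad \lo_j(b_{\dec_j})=\hi_j(a_{\dec_j})=-1,
\]
with value $0$ on all other letters.

The automaton $\B_0$ has the ten states $s,d,m_-,m_+,e_-,e_+,\ell_1,\ell_2,h_1,h_2$. The initial states are $s$ and $d$. All states except $s$, $m_-$ and $m_+$ are final. Every state has a loop on every letter, except that $m_-$ and $m_+$ have no loop on $\#$. The loops have weight $1$ unless listed here:
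\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$m_-$: & $2$ on each $a_o$ & $e_-$: & $\frac12$ on $\diamond$\\[2pt]
$m_+$: & $\frac12$ on each $b_o$ & $e_+$: & $2$ on $\diamond$\\[2pt]
$\ell_j$: & $2^{-\lo_j(y)}$ on $y\ne\diamond$, and $\frac12$ on $\diamond$ & $d$: & $\frac12$ on $\#$\\[2pt]
$h_j$: & $2^{\hi_j(y)}$ on $y\ne\diamond$, and $\frac12$ on $\diamond$ & &
\end{tabular}
\end{center}
The remaining transitions have weight $1$. For all $o\in O$ and $j=1,2$, they are
\[
s\xrightarrow{o}m_-,\quad s\xrightarrow{o}m_+,\quad s\xrightarrow{o}\ell_j,\quad s\xrightarrow{\zero_j}h_j,\quad m_-\xrightarrow{\#}e_-,\quad m_+\xrightarrow{\#}e_+.
\]
\end{construction}

\subsection{Verifying Properties~\ref{props}}

Every state other than $s$ has exactly one outgoing transition on each letter, and no transition enters $s$ from another state. A run starting in $s$ is therefore determined by when and how it leaves $s$. At most five transitions leave $s$ for another state on any one letter. Hence a word $w$ has at most $5|w|+1$ runs, and $\B_0$ is linearly ambiguous.

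On the word~\eqref{eq:word}, the run in $d$ has weight $2^{-T}$. The runs that leave $s$ on the letter $o_t$ have the weights
\begin{equation}\label{eq:checks}
2^{\alpha_t-N},\qquad 2^{N-\beta_t},\qquad 2^{-\lo_j(v_t\cdots v_1)-N}\ \ (j=1,2),\qquad 2^{\hi_j(v_t\cdots v_1)-N}\ \ (\text{if }o_t=\zero_j).
\end{equation}
There are no other runs.

\begin{lem}
Construction~\ref{constr} has property \textup{(a)}.
\end{lem}
\begin{proof}
Suppose that all runs on the word~\eqref{eq:word} have weight less than $1$. Then $T\ge1$, and $0\le\alpha_t<N<\beta_t$ for all $t$. An increment of counter $j$ at step $t$ adds $\alpha_t$ to $\lo_j$ and $\beta_t$ to $\hi_j$. A decrement subtracts $\beta_t$ from $\lo_j$ and $\alpha_t$ from $\hi_j$. Consequently
\[
\lo_j(v_t\cdots v_1)\le N\,n_j(t)\le\hi_j(v_t\cdots v_1).
\]
The third weight in~\eqref{eq:checks} gives $\lo_j(v_t\cdots v_1)>-N$, so $n_j(t)\ge0$. If $o_t=\zero_j$, the fourth gives $\hi_j(v_t\cdots v_1)<N$, so $n_j(t)=0$. Hence $o_1\cdots o_T\in V(\C)$, and the run in $d$ is as required.
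\end{proof}

\begin{lem}
Construction~\ref{constr} has property \textup{(b)}.
\end{lem}
\begin{proof}
Let $o_1\cdots o_T\in V(\C)$. For an integer $K\ge1$, take the word~\eqref{eq:word} with
\[
N=(T+1)K,\qquad \alpha_t=N-K,\qquad \beta_t=N+K.
\]
Both $\lo_j(v_t\cdots v_1)$ and $\hi_j(v_t\cdots v_1)$ differ from $Nn_j(t)$ by at most $TK=N-K$. By validity, every weight in~\eqref{eq:checks} is then at most $2^{-K}$. So $f_{\B_0}(w)\le2^{-T}+5T\,2^{-K}$, and $K$ can be arbitrarily large.
\end{proof}

\subsection{Zero isolation and min-plus boundedness}

A \emph{copyless linear cost register automaton} over a semiring is a DFA with finitely many registers. Each transition updates the registers by affine expressions, in which every register occurs at most once altogether. The output is a linear expression in the registers that depends on the last state; see~\cite{CLMPW22}.

\begin{cor}\label{cor:zero}
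The following problems are undecidable, both for linearly ambiguous automata and for copyless linear cost register automata with ten registers:
\begin{enumerate}
\item over $(\mathbb Q_{\ge0},+,\times)$, whether $\inf_wf(w)>0$;
\item over $(\mathbb Z\cup\{\infty\},\min,+)$, whether $\sup_wf(w)<\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
Take the disjoint union of $\B_0$ and a DFA for the complement of $L_\C$ with all weights $1$. By~\eqref{eq:fin}, its infimum is positive exactly when $V(\C)$ is finite.

For the second problem, replace each weight $2^n$ by $-n$. The new value of a word is minus the logarithm of the weight of its heaviest run. Outside $L_\C$ this is at most $0$. On $L_\C$, by (a) and (b), it is bounded above exactly when $V(\C)$ is finite.

To obtain a cost register automaton in either semiring, use a complete DFA for $L_\C$ as the control. For each of the nine states of $\B_0$ other than $s$, keep a register with the semiring sum over the paths from an initial state to that state. The corresponding sum for $s$ is constant and supplies the constant terms of the updates. The updates are copyless because each of the nine states has one outgoing transition per letter. A tenth register holds the unit of the semiring and is output on words outside $L_\C$.
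\end{proof}

\section{Characterising the big-O relation by two patterns}\label{sec:patterns}

From now on $\A$ is polynomially ambiguous and $\B$ is finitely ambiguous. We show that, given the LC condition, the big-O relation can fail for only two reasons. Either single runs of $\A$ become too heavy, or a specific pattern creates many runs of comparable weight. Nothing in this section relies on a conjecture.

\subsection{A normal form}

A \emph{normal instance of dimension $k$} consists of a trim polynomially ambiguous automaton $\A$ over $\Sigma$ and monoid morphisms $g_1,\dots,g_k\colon\Sigma^*\to(\mathbb Q_{>0},\times)$. Its \emph{ratio} is the function
\[
R(w)=\frac{f_\A(w)}{\max_i g_i(w)}.
\]

\begin{lem}\label{lem:normal}
Let $\A$ be polynomially ambiguous, let $\B$ be $k$-ambiguous, and suppose that the LC condition holds. From $\A$ and $\B$ one can compute finitely many normal instances of dimension at most $k$ such that $\A$ is big-O of $\B$ if and only if all their ratios are bounded.
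\end{lem}
\begin{proof}
For $j\ge1$, let $\Sigma_j$ be the set of $j$-tuples of transitions of $\B$ that carry a common letter. A word $W$ over $\Sigma_j$ has $j$ tracks and an underlying word $\lab(W)$. Let $D_j$ be the regular set of nonempty words whose tracks are pairwise distinct runs of $\B$. Compute $D_1,D_2,\dots$ until an empty set appears, which happens by $j=k+1$.

For each nonempty $D_j$, let $K_j$ be the set of $W\in D_j$ with $\lab(W)\notin\lab(D_{j+1})$. This set is regular. Its words are those whose tracks list all runs of $\B$ on the underlying word. Let $g_i(W)$ be the product of the weights on track $i$. For $W\in K_j$ we have
\[
\max_ig_i(W)\le f_\B(\lab(W))\le j\max_ig_i(W).
\]
Let $\A_j$ be the trimmed product of $\A$, reading $\lab(W)$, with a DFA for $K_j$. It is polynomially ambiguous, and $f_{\A_j}(W)$ equals $f_\A(\lab(W))$ on $K_j$ and $0$ elsewhere. The instances are $(\A_j,g_1,\dots,g_j)$. By the LC condition, every nonempty word of $\mathcal L(\A)$ equals $\lab(W)$ for some $j$ and some $W\in K_j$. The empty word is covered by the LC condition alone.
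\end{proof}

Fix a normal instance, with state set $Q$. For a path $\pi$ with label $u$ and weight $y$, define
\[
x(\pi)=\bigl(\log y-\log g_1(u),\ \dots,\ \log y-\log g_k(u)\bigr)\in\mathbb R^k.
\]
This vector is additive under concatenation of paths, and
\begin{equation}\label{eq:ratio}
R(w)=\sum_{\pi\text{ a run on }w}2^{\min x(\pi)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:same}
\text{if $\pi$ and $\pi'$ have the same label, then $x(\pi)-x(\pi')$ is a multiple of $\one$.}
\end{equation}

\subsection{Neutral transitions}

A \emph{region} is a union of strongly connected components (SCCs) of $\A$. For a path $\pi$, let $S(\pi)$ be the union of the SCCs that it visits, including those of its endpoints. A \emph{combination over} a region $S$ is a formal sum $z=\sum_\gamma z_\gamma\gamma$ of simple cycles inside $S$, with real coefficients $z_\gamma\ge0$. We put $x(z)=\sum_\gamma z_\gamma x(\gamma)$.

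\begin{defi}\label{def:neutral}
A region $S$ is \emph{expanding} if $x(z)\ge\one$ for some combination $z$ over $S$. A simple cycle $\gamma$ inside $S$ is \emph{$S$-neutral} if $x(\gamma)+x(z)\ge0$ for some combination $z$ over $S$. A transition is \emph{$S$-neutral} if it lies on an $S$-neutral simple cycle. For a path $\pi$, let $b_S(\pi)$ be the number of its steps that use a transition that is not $S$-neutral.
\end{defi}

A region contained in a non-expanding region is itself non-expanding.

\begin{lem}\label{lem:compensate}
If $\rho$ is a closed path with $b_S(\rho)=0$, then $x(\rho)+x(z)\ge0$ for some combination $z$ over $S$.
\end{lem}
\begin{proof}
For the $i$th step of $\rho$, choose a simple cycle $\gamma_i$ through its transition and a combination $z_i$, both over $S$, with $x(\gamma_i)+x(z_i)\ge0$. Take the multiset of the transitions of all the $\gamma_i$ and remove from it the transitions of $\rho$. In what remains, every state has equal in-degree and out-degree. So the remainder splits into simple cycles inside $S$, which form a combination $z'$. For $z=z'+\sum_iz_i$ we get $x(\rho)+x(z)=\sum_i(x(\gamma_i)+x(z_i))\ge0$.
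\end{proof}

\begin{lem}\label{lem:dual}
There are constants $D\ge0$ and $\delta>0$, and for each non-expanding region $S$ a probability vector $\lambda_S\in\mathbb R^k$, such that:
\begin{enumerate}
\item[\textup{(a)}] $\lambda_S\cdot x(\pi)\le D-\delta\,b_S(\pi)$ for every path $\pi$ inside $S$;
\item[\textup{(b)}] $\lambda_S\cdot x(\rho)=0$ for every closed path $\rho$ with $b_S(\rho)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
There are finitely many regions, so it suffices to find constants for a single $S$. We use Farkas' lemma~\cite[Chapter~7]{Sch86} in the following form. If no combination $z$ over $S$ satisfies $x(z)\ge v$, then some $y\ge0$ satisfies $y\cdot v>0$ and $y\cdot x(\gamma)\le0$ for all simple cycles $\gamma$ inside $S$.

Apply this to $v=\one$, and to $v=-x(\gamma)$ for each simple cycle $\gamma$ inside $S$ that is not $S$-neutral. Add up the resulting vectors. The sum is non-zero, so it can be scaled to a probability vector $\lambda_S$. Then $\lambda_S\cdot x(\gamma)\le0$ for all simple cycles inside $S$, and there is $\varepsilon>0$ with $\lambda_S\cdot x(\gamma)\le-\varepsilon$ for those that are not $S$-neutral.

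A path $\pi$ inside $S$ splits into simple cycles and one path of length less than $|Q|$. A cycle containing a non-neutral transition is not neutral, and each cycle has at most $|Q|$ transitions. So at least $b_S(\pi)/|Q|-1$ of the cycles are not neutral. The short path contributes a bounded amount to $\lambda_S\cdot x(\pi)$. This gives (a), with $\delta=\varepsilon/|Q|$.

In (b), splitting $\rho$ into simple cycles gives $\lambda_S\cdot x(\rho)\le0$. With $z$ from Lemma~\ref{lem:compensate}, we also have $\lambda_S\cdot x(\rho)\ge-\lambda_S\cdot x(z)\ge0$.
\end{proof}

\subsection{The two patterns}

\begin{defi}\label{def:switch}
A \emph{switch} consists of distinct states $p,q$, a path $\alpha$ from an initial state to $p$, a path $\beta$ from $q$ to a final state, and three paths with a common label,
\[
\rho\colon p\to p,\qquad \sigma\colon p\to q,\qquad \rho'\colon q\to q.
\]
The switch is \emph{neutral} if $b_S(\rho)=b_S(\rho')=0$ for the region $S=S(\alpha)\cup S(\beta)$.
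\end{defi}

\begin{thm}\label{thm:patterns}
The ratio of a normal instance is unbounded if and only if at least one of the following holds:
\begin{enumerate}
\item[\textup{(U1)}] $S(\pi)$ is expanding for some run $\pi$;
\item[\textup{(U2)}] there is a neutral switch.
\end{enumerate}
\end{thm}

The region in Definition~\ref{def:switch} includes the SCCs of $\alpha$ and $\beta$, but omits those visited only by $\sigma$. Both choices matter.

\begin{exa}
Let $g_1(a)=g_2(b)=2$ and $g_2(a)=g_1(b)=\frac12$, and let all transitions have weight $1$. Start with an initial state $p$ and a final state $q$, an $a$-loop at each, and an $a$-transition from $p$ to $q$. Then $R(a^n)=n2^{-n}$ is bounded. If we add a $b$-loop at $q$, the $a$-loops become neutral, and indeed $R(a^nb^n)=n$.

Suppose instead that we place the $b$-loop at a new state $m$, with $a$-transitions from $p$ to $m$ and from $m$ to $q$. The $a$-loops are neutral for the region $\{p,m,q\}$, but not for $\{p,q\}$. The ratio is bounded: a word containing $b$ has at most one run, and $a^n$ has at most $2n$.
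\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}, from the patterns to unboundedness]
Let $\alpha$ be a path and $z$ a combination over $S(\alpha)$. Insert closed detours into $\alpha$ so that it passes through every state of $S(\alpha)$. Then insert $\lfloor nz_\gamma\rfloor$ copies of each simple cycle $\gamma$. This gives paths $\alpha_n$ with the same endpoints as $\alpha$ and with
\begin{equation}\label{eq:pump}
x(\alpha_n)=n\,x(z)+O(1).
\end{equation}
Under (U1) we thus obtain runs $\pi_n$ with $\min x(\pi_n)\ge n-O(1)$, and $R$ is unbounded by~\eqref{eq:ratio}.

Now suppose that (U1) fails and that there is a neutral switch. Its region $S$ is contained in $S(\alpha\sigma\beta)$, so it is not expanding. Lemma~\ref{lem:dual}(b) gives $\lambda_S\cdot x(\rho)=\lambda_S\cdot x(\rho')=0$. Together with~\eqref{eq:same}, this forces $x(\rho)=x(\rho')$.

By Lemma~\ref{lem:compensate}, choose $z$ over $S$ with $x(\rho)+x(z)\ge0$. Every cycle lies in a single SCC, so $z$ is the sum of a combination over $S(\alpha)$ and one over $S(\beta)$. Applying~\eqref{eq:pump} to both parts gives paths $\alpha_n,\beta_n$ with $x(\alpha_n)+x(\beta_n)=n\,x(z)+O(1)$. The runs
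\[
\alpha_n\,\rho^{\,i}\,\sigma\,(\rho')^{n-i}\,\beta_n\qquad(0\le i\le n)
\]
have the same label, and they are distinct because $p\ne q$. They all have the same vector, which is $n(x(\rho)+x(z))+O(1)$. Its least coordinate is bounded below independently of $n$. By~\eqref{eq:ratio}, the ratio on their common label is at least a positive constant times $n+1$.
\end{proof}

\subsection{Without the patterns, the ratio is bounded}

Throughout this subsection, assume that (U1) and (U2) both fail. Call a run $\pi$ \emph{$c$-heavy}, for $c\ge0$, if $\min x(\pi)\ge-c$. We will bound the number of $c$-heavy runs on a word by a polynomial in $c$ that does not depend on the word.

For a nonempty word $u$, let $\varphi(u)$ be the set of triples $(p,E,q)$ such that some path from $p$ to $q$ labelled $u$ uses exactly the set $E$ of transitions. Then $\varphi$ is a morphism into the finite semigroup of sets of such triples, with product
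\[
e\cdot e'=\{(p,E\cup E',q):(p,E,p')\in e\text{ and }(p',E',q)\in e'\text{ for some }p'\}.
\]
By Observation~\ref{obs:unique}, for each state $p$ the set $\varphi(u)$ contains at most one triple of the form $(p,E,p)$.

The key step is to show that a heavy run cannot stay long in two different states while reading factors of the same type.

\begin{lem}[Main lemma]\label{lem:stay}
Let $\pi=\alpha\,\rho_1\cdots\rho_m\,\sigma\,\rho'_1\cdots\rho'_{m'}\,\beta$ be a $c$-heavy run, where the $\rho_i$ are closed paths at $p$, the $\rho'_i$ are closed paths at $q\ne p$, and $\sigma$ leads from $p$ to $q$. Suppose that the labels of $\sigma$ and of all $\rho_i$ and $\rho'_i$ are nonempty and have the same image under $\varphi$. Then $\min\{m,m'\}\le(c+3D)/\delta$.
\end{lem}
\begin{proof}
Suppose that $m$ and $m'$ both exceed $(c+3D)/\delta$. Since the images under $\varphi$ agree, all the $\rho_i$ use the same set $E$ of transitions, and all the $\rho_i'$ use the same set $E'$. For the same reason, the label of $\sigma$ also labels a closed path $\rho$ at $p$ with transition set $E$, and a closed path $\rho'$ at $q$ with transition set $E'$. So $\alpha,\rho,\sigma,\rho',\beta$ form a switch. We show that it is neutral.

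Let $S=S(\pi)$ and $S'=S(\alpha)\cup S(\beta)\subseteq S$. Neither region is expanding, as (U1) fails. We apply Lemma~\ref{lem:dual} first to $S$ and then to $S'$.

Because $\lambda_S$ is a probability vector,
\[
-c\le\lambda_S\cdot x(\pi)\le D-\delta\,b_S(\pi).
\]
Hence $b_S(\pi)<m$. Each transition of $E$ occurs at least $m$ times in $\pi$, so all of them are $S$-neutral, and therefore $\lambda_S\cdot x(\rho)=0$. By~\eqref{eq:same}, $x(\sigma)=x(\rho)+\theta\one$ for some real $\theta$. Taking the scalar product with $\lambda_S$ gives $\theta=\lambda_S\cdot x(\sigma)\le D$.

We can thus exchange $\sigma$ for $\rho$ at bounded cost. Put
\[
\pi_1=\alpha\,\rho_1\cdots\rho_m\,\rho,\qquad \pi_2=\rho'_1\cdots\rho'_{m'}\,\beta.
\]
Then $x(\pi_1)+x(\pi_2)=x(\pi)-\theta\one\ge-(c+D)\one$. Both paths lie inside $S'$, since a closed path stays in one SCC. Consequently
\[
-(c+D)\le\lambda_{S'}\cdot\bigl(x(\pi_1)+x(\pi_2)\bigr)\le2D-\delta\bigl(b_{S'}(\pi_1)+b_{S'}(\pi_2)\bigr).
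\]
So $b_{S'}(\pi_1)+b_{S'}(\pi_2)<\min\{m,m'\}$. It follows that all transitions of $E$ and of $E'$ are $S'$-neutral. The switch is neutral, contrary to the failure of (U2).
\end{proof}

To turn this into a count of runs, we use the factorisation forest theorem.

\begin{thm}[Simon~\cite{Sim90}]\label{thm:simon}
For every morphism $\varphi$ from $\Sigma^+$ to a finite semigroup there is a number $H$ with the following property. Every nonempty word is spelled by the leaves of an ordered tree of height at most $H$, one letter per leaf, in which each inner node either has two children, or has children whose factors are all mapped by $\varphi$ to the same idempotent.
\end{thm}

\begin{lem}\label{lem:count}
There is a polynomial $P$ such that, for all $c\ge0$, every nonempty word has at most $P(c)$ runs that are $c$-heavy.
\end{lem}
\begin{proof}
Put $n=|Q|$ and $\Lambda=(c+3D)/\delta+1$. Define polynomials in $c$ by
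\[
P_0=n^2,\qquad P_{h+1}=n\,(n+1)^n\,\Lambda^n\,P_h^{\,n+1}.
\]
Fix a word $w$ and a tree for it from Theorem~\ref{thm:simon}. We claim that the $c$-heavy runs on $w$ have at most $P_h$ different restrictions to the factor of any node of height at most $h$. The lemma then follows with $P=P_H$.

At a leaf, the restriction is a transition on a given letter, so there are at most $n^2$ possibilities. Now consider a node of height at most $h+1$. If it has two children, there are at most $P_h^2\le P_{h+1}$ restrictions. Otherwise the factors $u_1,\dots,u_m$ of its children all map to an idempotent $e$, and so does every nonempty product of them. Take a $c$-heavy run, and let $q_0,\dots,q_m$ be its states at the boundaries of these factors.

First, equal states occupy consecutive positions in this sequence. For suppose that $q_i=q_l=p$ and $q_j=q\ne p$ with $i<j<l$. Then $e$ records paths from $p$ to $q$, from $q$ to $p$, and from $p$ to $p$. So $u_1u_1$ labels two different closed paths at $p$, contradicting Observation~\ref{obs:unique}.

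The sequence therefore consists of at most $n$ maximal constant stretches, in distinct states. Let the \emph{length} of a stretch be the number of its entries minus one. Between any two stretches the run reads a nonempty product of the $u_i$, which maps to $e$. By Lemma~\ref{lem:stay}, at most one stretch has length greater than $\Lambda-1$. As $m$ is fixed, the sequence is determined by:
\begin{itemize}
\item the list of its distinct states, for which there are at most $(n+1)^n$ choices;
\item the position of a longest stretch in this list, with at most $n$ choices;
\item the lengths of the other stretches, with at most $\Lambda^n$ choices.
\end{itemize}

Finally, fix the sequence. If $q_{i-1}=q_i$, the restriction to $u_i$ is determined, by Observation~\ref{obs:unique}. There are fewer than $n$ other children, and each allows at most $P_h$ restrictions by induction. The total is at most $P_{h+1}$.
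\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}, remaining direction]
By Lemma~\ref{lem:dual}(a), every run satisfies $\min x(\pi)\le\lambda_{S(\pi)}\cdot x(\pi)\le D$. Group the runs in~\eqref{eq:ratio} by the least integer $c\ge0$ for which they are $c$-heavy. For every nonempty word $w$, Lemma~\ref{lem:count} gives
\[
R(w)\le2^DP(0)+\sum_{c\ge1}2^{1-c}P(c).
\]
The right-hand side is finite and independent of $w$.
\end{proof}

\section{Deciding the patterns}\label{sec:algorithms}

\subsection{Polynomial time when $\B$ is unambiguous}

In dimension one, neutrality no longer depends on the region, and Theorem~\ref{thm:patterns} becomes the characterisation by two patterns conjectured in~\cite{CLMPW22}.

\begin{cor}\label{cor:bounded}
A trim polynomially ambiguous automaton $\A$ has $\sup_wf_\A(w)=\infty$ if and only if
\begin{enumerate}
\item some closed path has weight greater than $1$, or
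\item there are states $p\ne q$ and a word that labels a path from $p$ to $q$, a closed path of weight $1$ at $p$, and a closed path of weight $1$ at $q$.
\end{enumerate}
This can be decided in polynomial time.
\end{cor}
\begin{proof}
Take $k=1$ and $g_1\equiv1$. As $\A$ is trim, (U1) is the first condition. Suppose that it fails. Then a simple cycle inside $S$ is $S$-neutral exactly when it has weight $1$. Call a transition \emph{tight} if it lies on a simple cycle of weight $1$, or equivalently on a closed path of weight $1$. A closed path of weight $1$ splits into simple cycles of weight $1$, so its transitions are tight. Conversely, a closed path of tight transitions has weight $1$ by Lemma~\ref{lem:dual}(b), applied to its SCC. So (U2) is the second condition.

For the algorithm, compute by dynamic programming the largest weight of a path of length at most $|Q|$ between each pair of states. The numbers involved are products of at most $|Q|$ input weights, so they have polynomial size. They decide the first condition and, if it fails, identify the tight transitions. The second condition asks whether $(p,q,q)$ is reachable from $(p,p,q)$, for some $p\ne q$, in the product of three copies of $\A$ whose first and third copies use only tight transitions.
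\end{proof}

\begin{thm}\label{thm:ptime}
For $\A$ polynomially ambiguous and $\B$ unambiguous, the big-O problem can be solved in polynomial time.
\end{thm}
\begin{proof}
Form the product of $\A$ and $\B$. Since $\B$ is unambiguous, the product has as many runs on $w$ as $\A$ has if $w\in\mathcal L(\B)$, and none otherwise. So the LC condition holds exactly when $\A$ and the product compute the same function after all their weights are set to $1$. Equivalence of rational weighted automata is decidable in polynomial time~\cite{Sch61,Tze92}.

If the LC condition holds, give each transition of the product its weight in $\A$ divided by its weight in $\B$, and trim. The resulting automaton is polynomially ambiguous. It computes $f_\A/f_\B$ on $\mathcal L(\A)$ and $0$ elsewhere, so Corollary~\ref{cor:bounded} applies.
\end{proof}

\subsection{Equivalence with $\LD$ when $\B$ is finitely ambiguous}

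\begin{thm}\label{thm:finite}
For each $k\ge1$, the big-O problem for polynomially ambiguous $\A$ and $k$-ambiguous $\B$ is Turing-equivalent to $\LD_k$. For finitely ambiguous $\B$ it is Turing-equivalent to $\LD$. Both statements remain true if $\A$ is required to be deterministic and both automata are required to be LMCs.
\end{thm}

\begin{proof}
Both reductions below are uniform in $k$.

\medskip\noindent\emph{Direction 1 (the big-O problem reduces to $\LD_k$).}
Check the LC condition and apply Lemma~\ref{lem:normal}. It remains to test (U1) and (U2) for a normal instance of some dimension $j\le k$.

Let $G=\{\log y:y\in\mathbb Q_{>0}\}$. This additive group contains $\mathbb Z$ and the coordinates of all the vectors $x(\gamma)$. With the oracle we can find the sign of any $j\times j$ determinant with entries in $G$. To do so, pad the matrix with an identity block and ask whether it is singular. If it is not, approximate the determinant until its sign is known.

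Each test in Definition~\ref{def:neutral} asks whether $x(z)\ge v$ for some combination $z$ over $S$, where $v=\one$ or $v=-x(\gamma)$. Equivalently, it asks whether $v$ lies in the cone generated by the negated unit vectors and the vectors of the simple cycles inside $S$. These finitely many generators span $\mathbb R^j$. By Carath\'eodory's theorem~\cite[Chapter~7]{Sch86}, $v$ lies in the cone exactly when its coordinates are non-negative in some basis chosen from the generators. By Cramer's rule, this is determined by the signs of $j\times j$ determinants with entries in $G$. We can therefore compute all expanding regions and, for every region $S$, all $S$-neutral transitions.

A graph search that records the set of SCCs visited finds all regions $S(\pi)$ of runs, which decides (U1). For each $p\ne q$, the same search finds all possible regions $S=S(\alpha)\cup S(\beta)$ in Definition~\ref{def:switch}. For each of them, test whether $(p,q,q)$ is reachable from $(p,p,q)$ in the product of three copies of $\A$ whose first and third copies use only $S$-neutral transitions. This decides (U2).

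\medskip\noindent\emph{Direction 2 ($\LD_k$ reduces to the big-O problem).}
Let $X=(\log c_{ij})$ be a $k\times k$ instance. For $\varepsilon\in\{-1,1\}^k$, consider the system
\begin{equation}\label{eq:system}
\varepsilon_i\,(Xy)_i<0\qquad(1\le i\le k)
\end{equation}
in the unknown $y\in\mathbb R^k$. If $X$ is non-singular, the system is solvable for every $\varepsilon$: take $Xy=-\varepsilon$. If $X$ is singular, take $v\ne0$ with $v^{\mathsf T}X=0$, and choose $\varepsilon$ with $v_i=\varepsilon_i|v_i|$. A solution would give $0=v^{\mathsf T}Xy=\sum_i|v_i|\,\varepsilon_i(Xy)_i<0$. So $X$ is singular exactly when~\eqref{eq:system} is unsolvable for some $\varepsilon$.

Let $L=a_1^*b_1^*\cdots a_k^*b_k^*$. Let $\B_\varepsilon$ be the disjoint union of $k$ copies of a DFA for $L$. In copy $i$, give the letter $a_j$ the weight $c_{ij}^{\varepsilon_i}$ and the letter $b_j$ the weight $c_{ij}^{-\varepsilon_i}$. Then $\B_\varepsilon$ is $k$-ambiguous. For $w\in L$, let $y_j$ be the number of letters $a_j$ minus the number of letters $b_j$ in $w$. Every $y\in\mathbb Z^k$ arises in this way, and
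\[
f_{\B_\varepsilon}(w)=\sum_{i=1}^k2^{\varepsilon_i(Xy)_i}.
\]
The system~\eqref{eq:system} is strict and homogeneous, so it has a real solution if and only if it has an integer one. Taking multiples of such a solution drives the sum to $0$, while in the absence of a solution the sum is always at least $1$. Hence $\inf_{w\in L}f_{\B_\varepsilon}(w)>0$ exactly when~\eqref{eq:system} is unsolvable. By Lemma~\ref{lem:lmc}, this is an instance of the big-O problem for a deterministic LMC and a $k$-ambiguous LMC. So $2^k$ queries decide whether $X$ is singular.
\end{proof}

Combining Theorem~\ref{thm:finite} with Lemma~\ref{lem:logdet} gives the following.

\begin{cor}
For polynomially ambiguous $\A$ and finitely ambiguous $\B$, the big-O problem is decidable if the natural logarithms of the primes are algebraically independent, and hence subject to Schanuel's conjecture. For $2$-ambiguous $\B$ it is decidable subject to the four exponentials conjecture.
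\end{cor}

The languages in Direction~2 are bounded, that is, contained in $w_1^*\cdots w_m^*$ for some words $w_1,\dots,w_m$. So an unconditional version of the decidability result for bounded languages in~\cite[Section~8]{CKMP22} would also decide $\LD$.

\section{Conclusion}

Ambiguity plays different roles on the two sides of the big-O relation. On the right, linear ambiguity already makes the problem as hard as it is for arbitrary automata. On the left, polynomial ambiguity can be handled whenever the right-hand automaton is finitely ambiguous, at no cost in decidability compared with a deterministic automaton.

What remains of the classification by ambiguity is the number-theoretic question of whether $\LD$ is decidable. We have not studied the complexity of the finitely ambiguous case when the determinants can be evaluated, for example when all weights are powers of $2$. It would also be interesting to know whether the problem for bounded languages reduces to the analogue of $\LD$ for algebraic numbers.

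\end{document}
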